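\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fix}{fix}

\title[The Han--Xin theorems on fixed points]
{A short proof of the Han--Xin theorems on extremal numbers of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Xin proved two theorems on the excedances of permutations with a
given descent set: one for the largest number of fixed points, the other
for zero or one fixed point. We give short self-contained proofs of both.
They use the insertion of a fixed point into a decreasing block, the
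deletion of the entry~$1$, and one cancellation between words. We also
obtain an explicit formula for the polynomial in the second theorem, and
the analytic proof that Han and Xin requested for one of its corollaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a permutation of a finite set of integers. An element $i$
is an \emph{excedance}, a \emph{fixed point} or a \emph{subcedance} of
$\sigma$ according as $\sigma(i)>i$, $\sigma(i)=i$ or $\sigma(i)<i$. We
write $\exc\sigma$ and $\fix\sigma$ for the numbers of excedances and of
fixed points. A \emph{derangement} is a permutation, possibly empty, with
$\fix\sigma=0$. Let $\Sym_n$ be the set of permutations of
$[n]=\{1,\dots,n\}$, and for $\sigma\in\Sym_n$ put
$$\DES\sigma=\{i\in[n-1]:\sigma(i)>\sigma(i+1)\}.$$
We prove the following two theorems of Han and Xin \cite{HX}, in which
$n\ge1$.

\begin{thm}\label{t-max}
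Let $J\subseteq[n-1]$.

{\rm(i)} Every $\sigma\in\Sym_n$ with descent set $J$ has at most $n-|J|$
fixed points.

{\rm(ii)} Let $F_n(J)$ consist of those having exactly $n-|J|$ fixed
points, and let $G(J)$ consist of the derangements $\tau$ of $J$ with
$\tau(i)>\tau(i+1)$ whenever $i,i+1\in J$. Then
$$\sum_{\sigma\in F_n(J)}s^{\exc\sigma}=\sum_{\tau\in G(J)}s^{\exc\tau}.$$
\end{thm}

\noindent{\bf Example.} Take $n=7$ and $J=\{1,2,4,6\}$. Both sums equal
$s+4s^2$, since
\begin{align*}
F_7(J)&=\{7214365,\ 3217564,\ 4217563,\ 7534162,\ 7534261\},\\
G(J)&=\{6124,\ 2164,\ 4162,\ 6412,\ 6421\}.
\end{align*}

\begin{thm}\label{t-min}
Let $D_m^J(n)$ be the set of $\sigma\in\Sym_n$ with $\DES\sigma=J$ and
$\fix\sigma=m$. For every proper subset $J$ of $[n-1]$,
$$\sum_{\sigma\in D_0^J(n)}s^{\exc\sigma}
-\sum_{\sigma\in D_1^J(n)}s^{\exc\sigma}=(s-1)\,Q_n^J(s),$$
where $Q_n^J(s)$ is a polynomial with nonnegative integer coefficients.
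\end{thm}

\noindent{\bf Example.} For $J=\{1,3\}$ we have $D_0^J(4)=\{2143,3142\}$
and $D_1^J(4)=\{3241,4132\}$. The difference is $2s^2-(s^2+s)=(s-1)s$.

\medskip
The word ``positive'' in \cite{HX} has the meaning of ``nonnegative''
here; for instance $Q_n^{\emptyset}=0$ for $n\ge2$. The theorems grew out
of Stanley's study of alternating permutations \cite{St}. Taking
$J=\{1,3,5,\dots\}$ in the first and $s=1$ in the second gives two earlier
results.

\begin{cor}[\cite{CW}, conjectured in \cite{St}]
There are as many permutations in $\Sym_{2n}$ with descent set
$\{1,3,\dots,2n-1\}$ and $n$ fixed points as there are derangements
of~$[n]$.
\end{cor}

\begin{cor}[\cite{GR}, Theorem 8.3]
If $J$ is a proper subset of $[n-1]$, then $|D_0^J(n)|=|D_1^J(n)|$.
\end{cor}

Han and Xin deduce Theorem~\ref{t-max} from an equidistribution theorem of
Foata and Han for the statistic ``DEZ'' \cite{FH1}. Their proof of
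Theorem~\ref{t-min}, the only one known to us, starts from a second such
theorem, for the statistics ``lec'' and ``pix'' \cite{FH3}. That theorem
rests on Lyndon words, the Gessel--Reutenauer bijection \cite{GR} and an
extension to words of the Kim--Zeng decomposition \cite{KZ}. A case
analysis of hook factorizations then finishes their argument. The proofs
below use none of this, and quote no outside result.

Several ideas are borrowed. Lemma~\ref{l-insert} is due to Eriksen, Freij
and W\"astlund \cite{EFW}; see also Steinhardt \cite{Ste}. It extends the
deletion of fixed points used for alternating permutations in \cite{CW}
and \cite[Section~3]{HX}, and Theorem~\ref{t-max} is an easy consequence
of it. Proposition~\ref{p-gf} is in substance a form of the results of
\cite{FH3}, and the words counted by its series $A$ are a variant of
Gessel's hooks \cite{Ge}. The role of parity goes back to D\'esarm\'enien
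\cite{De}, and the final step by standardization and inclusion--exclusion
is classical and also appears in \cite{HX}. What we believe to be new is
the derivation of Proposition~\ref{p-gf} by deleting the entry~$1$, which
replaces the appeal to \cite{FH3}, and Lemma~\ref{l-cancel}, which
replaces the case analysis.

Section~\ref{s-max} proves Theorem~\ref{t-max}. In Section~\ref{s-enum} we
count derangements with decreasing blocks by excedances, and in
Section~\ref{s-min} we deduce Theorem~\ref{t-min}. Section~\ref{s-rem}
contains a refinement and the analytic proof mentioned in the abstract.
Statements of \cite{HX} are numbered as in its arXiv version.

\section{Permutations with the most fixed points}\label{s-max}

A \emph{type} is a sequence $\ba=(a_1,\dots,a_k)$ of nonnegative integers.
If its sum is $n$, it cuts $[n]$ into consecutive, possibly empty,
\emph{blocks} of sizes $a_1,\dots,a_k$. Let $\Sym(\ba)$ be the set of
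permutations of $[n]$ that decrease on each block, and let $D(\ba)$ be the
set of derangements among them. For $T\subseteq[k]$, let $\one_T$ be the
indicator vector of~$T$.

For $\sigma\in\Sym(\ba)$, the difference $\sigma(i)-i$ strictly decreases
along each block. So a block consists of excedances, then \emph{at most
one fixed point}, then subcedances.

\begin{lem}[\cite{EFW}]\label{l-insert}
Consider the permutations in $\Sym(\ba+\one_T)$ that have a fixed point in
block $c$ exactly when $c\in T$. Deleting the fixed points and renumbering
the other elements in order maps them bijectively onto $D(\ba)$, and
preserves $\exc$.
\end{lem}

\begin{proof}
Deleting or inserting a fixed point changes no comparison among the other
positions and values. It therefore suffices to show that a block $B$
without fixed points has exactly one place where a fixed point can be
inserted so that $B$ stays decreasing. An empty block has only one place.
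Otherwise regard the new point as a half-integer $t$ adjacent to an
element of $B$. We need, for $i\in B$,
$$\sigma(i)>t\ \text{ if } i<t,\qquad \sigma(i)<t\ \text{ if } i>t.$$
This forces $t$ to have the excedances of $B$ on its left and the
subcedances on its right, which determines $t$. That choice works, because
$\sigma(t-\frac12)\ge t+\frac12$ if $t-\frac12\in B$, and
$\sigma(t+\frac12)\le t-\frac12$ if $t+\frac12\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-max}]
Cut $[n]$ after each element not in $J$. This gives $k=n-|J|$ nonempty
blocks, of type $\ba$ say. A permutation with descent set $J$ lies in
$\Sym(\ba)$, so it has at most $k$ fixed points. This is (i).

It also follows that each member of $F_n(J)$ has a fixed point in every
block. Conversely, suppose that $\sigma\in\Sym(\ba)$ has fixed points
$f_1<\dots<f_k$, one in each block. The last entry of block $c$ is at most
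$f_c$, and the first entry of block $c+1$ is at least $f_{c+1}$. So there
is no descent between blocks, and $\sigma\in F_n(J)$.
Lemma~\ref{l-insert} now gives an $\exc$-preserving bijection from
$F_n(J)$ onto $D(a_1-1,\dots,a_k-1)$. The latter set is $G(J)$ with $J$
renumbered, since $J$ is obtained from $[n]$ by removing the last element
of every block.
\end{proof}

\section{Enumeration by excedances}\label{s-enum}

Fix $k$, write $x^{\ba}=x_1^{a_1}\cdots x_k^{a_k}$, and define the formal
power series
$$\cD=\sum_{\ba}\sum_{\tau\in D(\ba)}s^{\exc\tau}x^{\ba}.$$
Give a fixed point in block $c$ the extra weight $y_c$. By
Lemma~\ref{l-insert},
\begin{equation}\label{e-fix}
\sum_{\ba}\sum_{\sigma\in\Sym(\ba)}s^{\exc\sigma}x^{\ba}
\prod_{\substack{\text{block $c$ has}\\ \text{a fixed point}}}y_c
=\cD\prod_{c=1}^k(1+y_cx_c).
\end{equation}

\begin{prop}\label{p-gf}
We have $\cD=1/(1-A)$, where
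$$A=\sum_{b=1}^k x_b\Bigl(\prod_{c\le b}(1+sx_c)-1\Bigr)
\prod_{c>b}(1+x_c).$$
\end{prop}

\begin{proof}
In a nonempty $\sigma\in\Sym(\ba)$ the entry $1$ is the last entry of some
block~$b$. Erase it and subtract $1$ from the other entries, to get
$\sigma'\in\Sym(\ba-\one_{\{b\}})$. The pair $(b,\sigma')$ is arbitrary
and determines $\sigma$.

The erased entry was not at an excedance. Entries to its right lose $1$ in
both position and value. Entries to its left lose $1$ in value only, so
the excedances among them become the excedances and fixed points of
$\sigma'$ in the first $b$ blocks. Hence
$$\exc\sigma=\exc\sigma'+
\#\{\text{fixed points of $\sigma'$ in the first $b$ blocks}\}.$$
Apply \eqref{e-fix} to $\sigma$ with all $y_c=1$, and to $\sigma'$ with
$y_c=s$ for $c\le b$ and $y_c=1$ for $c>b$. We obtain
\begin{equation}\label{e-rec}
\cD\prod_c(1+x_c)=1+\cD\sum_b x_b\prod_{c\le b}(1+sx_c)\prod_{c>b}(1+x_c).
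\end{equation}
Since $\prod_c(1+x_c)=1+\sum_b x_b\prod_{c>b}(1+x_c)$, this reads
$\cD=1+\cD A$.
\end{proof}

\noindent{\bf Remark.} At $s=1$, equation \eqref{e-rec} gives
$1/\cD=(1-\sum_cx_c)\prod_c(1+x_c)$, which is \cite[Theorem~9]{HX}.

\section{Permutations with at most one fixed point}\label{s-min}

Put $X=x_1+\dots+x_k$. By \eqref{e-fix}, the permutations with exactly one
fixed point have generating function $X\cD$. So we must study $(1-X)\cD$.

For a word $w=w_1\cdots w_n$ let $|w|=n$ and
$x^w=x_{w_1}\cdots x_{w_n}$. All sums over words use the alphabet $[k]$.
Let $r(b,u)$ be the number of letters of the word $u$ that are at most
$b$. Expanding the products in $A$ gives
$$A=\sum_{b,u}s^{r(b,u)}x^{bu},$$
summed over letters $b$ and nonempty strictly increasing words $u$ with
$u_1\le b$. We also need the series
$$E=\sum_{v\text{ weakly decreasing}}(-1)^{|v|}
s^{\lfloor|v|/2\rfloor}x^v=1-X+\cdots.$$

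Call a word \emph{good} if it has the form $b\,u\,c\,v$, where $b,c$ are
letters, $u$ is nonempty,
$$b\ge u_1<u_2<\dots<u_{|u|}<c\ge v_1\ge v_2\ge\dots\ge v_{|v|},$$
and $|v|$ is even if $c\le b$ and odd if $c>b$. This factorization is
unique. Put $p(w)=s^{r(b,u)+\lfloor|v|/2\rfloor}$ if $w=bucv$ is good, and
$p(w)=0$ otherwise. Let $P=\sum_w p(w)x^w$.

\begin{lem}\label{l-cancel}
We have $AE=(E-1+X)+(s-1)P$.
\end{lem}

\begin{proof}
A term of $AE$ is a word from $A$ followed by a word from $E$. Their
concatenation can be written uniquely as $b\,u\,c\,v$, with $uc$ strictly
increasing, $cv$ weakly decreasing, and the first letter of $uc$ at most
$b$. Here $u$ may be empty. Conversely, such a word arises by cutting just
after $c$, and, when $u$ is nonempty, by cutting just before $c$; no other
cut is possible. Let $j=|v|$.

If $u$ is empty, the word is an arbitrary weakly decreasing word of length
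$j+2\ge2$, and its weight is $(-1)^js^{1+\lfloor j/2\rfloor}$. These terms
add up to $E-1+X$.

If $u$ is nonempty, let $\varepsilon=1$ for $c\le b$ and $\varepsilon=0$
for $c>b$. The two cuts together have weight
$$(-1)^js^{r(b,u)}\bigl(s^{\varepsilon+\lfloor j/2\rfloor}
-s^{\lceil j/2\rceil}\bigr)
=s^{r(b,u)+\lfloor j/2\rfloor}\cdot
\begin{cases}s^\varepsilon-1,&j\text{ even},\\
s-s^\varepsilon,&j\text{ odd}.\end{cases}$$
In both cases this is $(s-1)\,p(bucv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-min}]
Take $k=n$. Lemma~\ref{l-cancel} says that $1-X=(1-A)E+(s-1)P$.
Multiplying by $\cD$ and using Proposition~\ref{p-gf}, we get
\begin{equation}\label{e-main}
(1-X)\cD=E+(s-1)P\cD.
\end{equation}
It remains to separate the descent sets in this identity.

Given a word $w$, list the positions of its $1$'s in decreasing order,
then those of its $2$'s, and so on, and call the resulting permutation
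$\pi_w$. Then $w\mapsto\pi_w$ is a bijection from the words with
$x^w=x^{\ba}$ onto $\Sym(\ba)$, and
\begin{equation}\label{e-std}
w_i\ge w_j\iff\pi_w^{-1}(i)>\pi_w^{-1}(j)\qquad(i<j).
\end{equation}
Put $d(w)=s^{\exc\pi_w}$ if $\pi_w$ is a derangement, and $d(w)=0$
otherwise. Then $\cD=\sum_wd(w)x^w$, and so
$$P\cD=\sum_wq(w)x^w,\qquad\text{where}\quad
q(w)=\sum_{w=w'w''}p(w')\,d(w'').$$
For words of a given length, $p(w)$ depends only on the set of pairs $i<j$
with $w_i\ge w_j$, by its definition. The same is true of $d(w)$ by
\eqref{e-std}, and hence of $q(w)$. Applying \eqref{e-std} once more gives
$q(w)=q(\pi_w^{-1})$, where $\pi_w^{-1}$ is read as a word. Define
\begin{equation}\label{e-Q}
Q_n^J(s)=\sum_{\pi\in\Sym_n,\ \DES\pi=J}q(\pi^{-1}),
\end{equation}
a polynomial with nonnegative integer coefficients.

For every $J\subseteq[n-1]$, let $\Delta^J$ be the difference of the two
sums in Theorem~\ref{t-min}. Given $I\subseteq[n-1]$, cut $[n]$ after each
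element not in $I$, and add empty blocks to get a type $\ba$ with $k$
parts. Then $\Sym(\ba)=\{\pi\in\Sym_n:\DES\pi\supseteq I\}$. Comparing the
coefficients of $x^{\ba}$ in \eqref{e-main} gives
$$\sum_{J\supseteq I}\bigl(\Delta^J-(s-1)Q_n^J(s)\bigr)
=(-1)^ns^{\lfloor n/2\rfloor}.$$
The right side does not depend on $I$. So it equals the summand for
$J=[n-1]$, and all other summands vanish by downward induction on $|J|$.
\end{proof}

\noindent{\bf Example.} For $n=6$ and $J=\{1,3,4,5\}$, only two
permutations contribute to \eqref{e-Q}, namely $216543$ and $526431$.
Their inverses give
\begin{align*}
q(216543)&=p(2165)\,d(43)+p(216543)=2s^2,\\
q(625413)&=p(625)\,d(413)=s^3.
\end{align*}
Thus $Q_6^J(s)=s^3+2s^2$, in agreement with the example in \cite{HX}.

\section{Further remarks}\label{s-rem}

Han and Xin also prove a variant of Theorem~\ref{t-min}
\cite[Theorem~14]{HX}, and a refinement of it in terms of ``lec''. By
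symmetry we recover the variant, and a form of the refinement that
mentions only excedances.

\begin{cor}
Theorem~\ref{t-min} remains true when $\exc\sigma$ is replaced by
$\exc\sigma^{-1}$. Moreover, for each proper subset $J$ of $[n-1]$ there
is a bijection $D_0^J(n)\to D_1^J(n)$ that lowers $\exc$ by $0$ or $1$.
\end{cor}

\begin{proof}
Conjugation by $i\mapsto n+1-i$ preserves $\fix$, replaces $J$ by
$\{n-j:j\in J\}$, and exchanges excedances with subcedances. Since
$\exc\sigma^{-1}$ counts the subcedances of $\sigma$, the first claim
follows.

The sets $D_0^J(n)$ and $D_1^J(n)$ have the same size, and the coefficient
of $s^t$ in $Q_n^J(s)$ is
$$\#\{\sigma\in D_0^J(n):\exc\sigma>t\}
-\#\{\tau\in D_1^J(n):\exc\tau>t\}\ge0.$$
List both sets in order of increasing $\exc$ and match them term by term.
Each matched pair has $\exc\sigma\ge\exc\tau$. The same argument for
subcedances, with the lists reversed, gives
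$n-\exc\sigma\ge n-1-\exc\tau$.
\end{proof}

Finally, Han and Xin ask for a direct analytic proof of the next
statement. The factorization $P\cD$ in \eqref{e-main} suggests one.

\begin{cor}[\cite{HX}, Corollary 19]
For every $n$, the coefficient of $z^n/n!$ in
$$H=\frac{z-1}{se^{sz}-s^2e^z}-\frac1{2s\sqrt s}
\Bigl(\frac{e^{z\sqrt s}}{\sqrt s+1}
+\frac{e^{-z\sqrt s}}{\sqrt s-1}\Bigr)$$
is a polynomial in $s$ with nonnegative integer coefficients.
\end{cor}

\begin{proof}
Put $C=\cosh(z\sqrt s)$, $S=\sinh(z\sqrt s)/\sqrt s$, and
$$\alpha=\sum_{n\ge2}(s+\dots+s^{n-1})\frac{z^n}{n!}
=1-\frac{se^z-e^{sz}}{s-1}.$$
The series $R=(1-\alpha)H$ satisfies
$$s(s-1)R=1-z-(1-\alpha)(C-S).$$
Differentiating in $z$, with $C'=sS$ and $S'=C$, gives
$$s(s-1)R'=Ce^{sz}-sSe^z-1,\qquad
R''=(C+S)\,\frac{e^{sz}-e^z}{s-1}.$$
In particular $R(0)=R'(0)=0$. The series $C$, $S$, $\alpha$ and
$(e^{sz}-e^z)/(s-1)$ all have the stated property. It is preserved by
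sums, products and integration from $0$. So it holds for $R$, and then for
$H=R\sum_{m\ge0}\alpha^m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} R. Chapman and L. K. Williams, A conjecture of Stanley on
alternating permutations, \emph{Electron. J. Combin.} 14 (2007), \#N16.

\bibitem{De} J. D\'esarm\'enien, Une autre interpr\'etation du nombre de
d\'erangements, \emph{S\'em. Lothar. Combin.} B08b (1984).

\bibitem{EFW} N. Eriksen, R. Freij and J. W\"astlund, Enumeration of
derangements with descents in prescribed positions, \emph{Electron. J.
Combin.} 16 (2009), \#R32.

\bibitem{FH1} D. Foata and G.-N. Han, Fix-Mahonian calculus, I: two
transformations, \emph{European J. Combin.} 29 (2008), 1721--1732.

\bibitem{FH3} D. Foata and G.-N. Han, Fix-Mahonian calculus III; a
quadruple distribution, \emph{Monatsh. Math.} 154 (2008), 177--197.

\bibitem{Ge} I. M. Gessel, A coloring problem, \emph{Amer. Math. Monthly}
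98 (1991), 530--533.

\bibitem{GR} I. M. Gessel and C. Reutenauer, Counting permutations with
given cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64
(1993), 189--215.

\bibitem{HX} G.-N. Han and G. Xin, Permutations with extremal number of
fixed points, \emph{J. Combin. Theory Ser. A} 116 (2009), 449--459;
arXiv:0706.1738.

\bibitem{KZ} D. Kim and J. Zeng, A new decomposition of derangements,
\emph{J. Combin. Theory Ser. A} 96 (2001), 192--198.

\bibitem{St} R. P. Stanley, Alternating permutations and symmetric
functions, \emph{J. Combin. Theory Ser. A} 114 (2007), 436--460.

\bibitem{Ste} J. Steinhardt, Derangements with ascending and descending
blocks, arXiv:0908.3330.

\end{thebibliography}

\end{document}
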